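\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dd}{\mathfrak{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\Inc}{Inc}

\title{Slow chromatic growth up to the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal and Szemer\'edi asked in 1982 whether the chromatic numbers of the finite subgraphs of an uncountably chromatic graph can grow arbitrarily slowly.
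Lambie-Hanson proved that they can.
His graphs have chromatic number $\aleph_1$ and $2^{\aleph_1}$ vertices, or $\aleph_1$ vertices under Jensen's diamond principle.
He asked whether the chromatic number can be made larger, and whether the number of vertices can be made smaller.

We show in ZFC that arbitrarily slow growth occurs in graphs whose order and chromatic number are both $2^{\aleph_0}$, and also in graphs whose order and chromatic number are any prescribed cardinal $\kappa$ with $\aleph_2\le\kappa\le2^{\aleph_0}$.
The bound $2^{\aleph_0}$ is the best that ZFC can prove, and the problem for chromatic number $\aleph_2$ is independent of ZFC.
For chromatic number $\aleph_1$ we need at most $\min\{\dd,\aleph_2\}$ vertices, so the continuum hypothesis can replace diamond.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

By the theorem of de Bruijn and Erd\H{o}s~\cite{dBE}, a graph $G$ of infinite chromatic number has finite subgraphs of arbitrarily large chromatic number.
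Let $f_G(k)$ be the least order of a subgraph of $G$ with chromatic number at least~$k$.
Given a function $f\colon\omega\to\omega$, we call a graph \emph{$f$-slow} if, for every $k\ge3$, all its subgraphs with fewer than $f(k)$ vertices have chromatic number less than~$k$.
For a graph $G$ as above, this says that $f_G(k)\ge f(k)$ for all $k\ge3$.

Erd\H{o}s, Hajnal and Szemer\'edi~\cite{EHS} asked whether $f_G$ can grow arbitrarily fast when $G$ is uncountably chromatic.
Komj\'ath and Shelah~\cite{KS} showed that this is consistent, and Lambie-Hanson~\cite{LH} proved it in ZFC: for every $f$ there is an $f$-slow graph with chromatic number $\aleph_1$ and $2^{\aleph_1}$ vertices.
How far can these two cardinals be moved?
For the chromatic number, the question reads as follows.

\begin{problem}[Lambie-Hanson 2020~\cite{LH}]\label{ProbChi}
Given a function $f$ and a cardinal $\kappa$, is there an $f$-slow graph of chromatic number at least~$\kappa$?
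\end{problem}

For the number of vertices, Lambie-Hanson obtained the optimal value $\aleph_1$ from Jensen's diamond principle~\cite{LH}.
Later, he and Uhrik~\cite{LHU} obtained it by adding a Cohen real to a model of a weak form of club guessing.

\begin{problem}[Lambie-Hanson 2020~\cite{LH}]\label{ProbSize}
Given a function $f$, is there an $f$-slow graph whose order and chromatic number are both~$\aleph_1$?
\end{problem}

Jo\'o~\cite{Joo} studied the analogous questions for the dichromatic number of digraphs.
He constructed uncountably dichromatic examples of order $2^{\aleph_0}$, and showed that, consistently with a large continuum, there are examples of order and dichromatic number $\kappa$ for every infinite $\kappa\le2^{\aleph_0}$.

\subsection*{Our results}
We determine how much of Problem~\ref{ProbChi} has a positive answer in ZFC: the threshold is the continuum.
Our graphs are also small.
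Recall that the \emph{dominating number} $\dd$ is the least size of a set $D\subseteq\omega^\omega$ such that every function in $\omega^\omega$ is bounded pointwise by a member of~$D$; it satisfies $\aleph_1\le\dd\le2^{\aleph_0}$.

\begin{theorem}\label{MainThm}
Let $f\colon\omega\to\omega$ be any function.
\begin{enumerate}[(i)]
\item For every cardinal $\kappa$ with $\aleph_2\le\kappa\le2^{\aleph_0}$, there is an $f$-slow graph $G$ with $|G|=\chi(G)=\kappa$.
\item There is an $f$-slow graph $G$ with $\chi(G)=\aleph_1$ and $|G|\le\min\{\dd,\aleph_2\}$.
\end{enumerate}
In particular, there is an $f$-slow graph $G$ with $|G|=\chi(G)=2^{\aleph_0}$.
\end{theorem}

So the $2^{\aleph_1}$ vertices in Lambie-Hanson's theorem can always be reduced to at most~$\aleph_2$.
Moreover, Problem~\ref{ProbSize} has a positive answer if $\dd=\aleph_1$, and in particular under the continuum hypothesis~CH.
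Our proof gives the same conclusion from club guessing on~$\omega_1$.
We do not decide Problem~\ref{ProbSize} without such a hypothesis.

Our second result shows that ZFC cannot push the chromatic number beyond~$2^{\aleph_0}$.

\begin{theorem}\label{ForcingThm}
Let $V$ be a model of ZFC.
\begin{enumerate}[(i)]
\item If $f\in\omega^\omega$ is a Cohen real over $V$, then in $V[f]$ every graph $G$ with $\chi(G)>2^{\aleph_0}$ satisfies $f_G(k)<f(k)$ for infinitely many~$k$.
\item If $f\in\omega^\omega$ is a Hechler real over $V$, then in $V[f]$ every graph $G$ with $\chi(G)>2^{2^{\aleph_0}}$ satisfies $f_G(k)<f(k)$ for all but finitely many~$k$.
\end{enumerate}
\end{theorem}

Together, the two theorems show that the problem of Erd\H{o}s, Hajnal and Szemer\'edi becomes undecidable when $\aleph_1$ is replaced by the next cardinals.

\begin{corollary}\label{Independence}
If ZFC is consistent, then each of the following statements is independent of ZFC.
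\begin{enumerate}[(i)]
\item For every $f$ there is an $f$-slow graph of chromatic number~$\aleph_2$.
\item There is a function $f$ such that every graph $G$ of chromatic number at least $\aleph_3$ satisfies $f_G(k)<f(k)$ for all but finitely many~$k$.
\end{enumerate}
\end{corollary}

\subsection*{Relation to earlier work}
The way in which we control finite subgraphs is due to Lambie-Hanson~\cite{LH}.
The edges are divided into countably many levels, so that the edges of the first $n$ levels need only boundedly many colours, while all the other edges map to one of the Specker graphs of large odd girth of Erd\H{o}s and Hajnal~\cite{EH}.
In~\cite{LH}, the levels are positions in a sequence of neighbours, which is chosen for each vertex with the help of club guessing.
Our vertices instead carry a real number and a sequence of ordinals, which vary independently.
The level of an edge is the first place at which its two reals differ; first differences also underlie Jo\'o's digraphs~\cite{Joo}.
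With this choice, every real forces a colour of its own.

The proof of Theorem~\ref{ForcingThm} is an adaptation of an argument of Komj\'ath and Shelah~\cite{KS}, who passed to subgraphs from the ground model in order to refute a conjecture of Taylor consistently.

\section{Specker graphs}\label{sec_specker}

All tuples and sequences are indexed from~$0$.
For an integer $s\ge1$, put $m(s):=3s^2+2s+1$.

\begin{definition}
For strictly increasing $m(s)$-tuples $a$ and $b$ of ordinals, we write $a\to_s b$ if
\begin{enumerate}[(S1)]
\item\label{S1} $a(i+s)<b(i)$ whenever $i+s<m(s)$, and
\item\label{S2} $b(i)<a(i+s+1)$ whenever $i+s+1<m(s)$.
\end{enumerate}
For an ordinal $\theta$, the \emph{Specker graph} $S_s(\theta)$ has the strictly increasing $m(s)$-tuples of ordinals below $\theta$ as its vertices, and it joins $a$ to $b$ if $a\to_s b$ or $b\to_s a$.
\end{definition}

There are no loops, since $a\to_s a$ would give $a(s)<a(0)$.
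Note that, with $m=m(s)$, we have $a\to_s b$ whenever the two tuples are interleaved as follows:
\begin{equation}\label{Pattern}
\begin{split}
a(0)<\dots<a(s)&<b(0)<a(s+1)<b(1)<a(s+2)<\cdots\\
\cdots&<a(m-1)<b(m-s-1)<\dots<b(m-1).
\end{split}
\end{equation}
The next lemma goes back to Erd\H{o}s and Hajnal~\cite{EH}; we include a proof for our choice of parameters.

\begin{lemma}\label{OddGirth}
The graph $S_s(\theta)$ has no closed walk of odd length at most $2s+1$.
Hence every graph with at most $2s+1$ vertices that has a homomorphism to $S_s(\theta)$ is bipartite.
\end{lemma}

\begin{proof}
Suppose that $a_0,a_1,\dots,a_\ell=a_0$ is a closed walk of odd length $\ell\le2s+1$.
For every $t<\ell$, fix one of the relations $a_t\to_s a_{t+1}$ and $a_{t+1}\to_s a_t$ that holds, and call step $t$ \emph{forward} in the first case and \emph{backward} in the second.
Let there be $p$ forward and $q$ backward steps.
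Reversing the walk if necessary, we may assume that $p\ge q+1$; then $q\le s$.

Put $i_0:=s(2s+1)$.
Let $i_{t+1}:=i_t-s$ if step $t$ is forward, and $i_{t+1}:=i_t+s+1$ if it is backward.
All these numbers are valid indices, because
\[
0\le i_0-ps\le i_t\le i_0+q(s+1)\le3s^2+2s<m(s).
\]
We have $a_t(i_t)<a_{t+1}(i_{t+1})$ for every $t<\ell$, by~\ref{S1} for the forward steps and by~\ref{S2} for the backward steps.
So $a_0(i_0)<a_0(i_\ell)$, and hence $i_0<i_\ell$.
But
\[
i_\ell=i_0-ps+q(s+1)\le i_0-s+q\le i_0,
\]
a contradiction.
For the second assertion, note that a homomorphism maps an odd cycle to a closed walk of the same length.
\end{proof}

\section{Large sets of sequences}\label{sec_large}

In this section, $\theta$ is an uncountable regular cardinal.
We write $\Inc(\theta)$ for the set of strictly increasing sequences $a\colon\omega\to\theta$, and $\theta^{<\omega}$ for the set of all finite sequences of ordinals below~$\theta$.
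For $t\in\theta^{<\omega}$, we denote by $|t|$ its length and by $t\conc\xi$ the result of appending $\xi$ to it.

\begin{definition}[Large sets]
Let $g\colon\theta^{<\omega}\to\theta$ and $t\in\theta^{<\omega}$.
A sequence $a\in\Inc(\theta)$ \emph{escapes $g$ above $t$} if $a$ extends $t$ and
\[
a(n)>g(a\restriction n)\qquad\text{for all $n\ge|t|$.}
\]
A set $A\subseteq\Inc(\theta)$ is \emph{large above $t$} if for every $g$ some member of $A$ escapes $g$ above~$t$.
When $t$ is the empty sequence, we omit the words `above~$t$'.
\end{definition}

In particular, a set that is large above $t$ contains an extension of~$t$.

\begin{lemma}\label{LargeBasics}
Let $A\subseteq\Inc(\theta)$.
\begin{enumerate}[(i)]
\item If $A$ is large and is the union of fewer than $\theta$ sets, then one of these sets is large.
\item If $A$ is large above $t$, then $A$ is large above $t\conc\xi$ for unboundedly many $\xi<\theta$.
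\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $A=\bigcup_{i<\mu}A_i$ with $\mu<\theta$, and that for every $i$ there is a function $g_i$ which no member of $A_i$ escapes.
Since $\theta$ is regular, $g(u):=\sup_{i<\mu}g_i(u)$ defines a function $g\colon\theta^{<\omega}\to\theta$.
A sequence that escapes $g$ escapes every~$g_i$, so no member of $A$ escapes~$g$.

(ii) Suppose that there is $\beta<\theta$ such that $A$ is not large above $t\conc\xi$ for any $\xi>\beta$.
For every $\xi>\beta$, choose a function $g_\xi$ which no member of $A$ escapes above $t\conc\xi$.
Put $g(t):=\beta$, put $g(u):=g_\xi(u)$ whenever $t\conc\xi$ is an initial segment of $u$ and $\xi>\beta$, and let $g$ be zero elsewhere.
Some $a\in A$ escapes $g$ above~$t$.
Then $\xi:=a(|t|)$ exceeds $\beta$, and $a$ escapes $g_\xi$ above $t\conc\xi$, a contradiction.
\end{proof}

The reason for considering large sets is that any two of them, even disjoint ones, realise every finite pattern.

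\begin{lemma}[Interleaving]\label{Interleaving}
Let $A,B\subseteq\Inc(\theta)$ be large, and let $w$ be a finite sequence of zeros and ones.
Then there are $a\in A$ and $b\in B$ such that replacing the zeros of $w$ in order by $a(0),a(1),\dots$ and its ones by $b(0),b(1),\dots$ yields a strictly increasing sequence.
\end{lemma}

\begin{proof}
We read $w$ from left to right and build finite sequences $t$ and $u$, initially empty, such that $A$ is large above $t$ and $B$ is large above~$u$.
When we read a zero, we use Lemma~\ref{LargeBasics}(ii) to find an ordinal $\xi$ above all entries of $t$ and $u$ such that $A$ is large above $t\conc\xi$, and we append $\xi$ to~$t$.
When we read a one, we extend $u$ in the same way.
At the end, any $a\in A$ extending $t$ and any $b\in B$ extending $u$ are as required.
\end{proof}

The set $\Inc(\theta)$ is clearly large, and it would suffice for the chromatic numbers in Theorem~\ref{MainThm}.
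For the bounds on the number of vertices, we need large sets of small cardinality.

Call a non-zero limit ordinal $\delta<\theta$ \emph{closed under} $g\colon\theta^{<\omega}\to\theta$ if $g(t)<\delta$ for all $t\in\delta^{<\omega}$.
These ordinals form a club, i.e.\ a closed unbounded subset of~$\theta$.
A \emph{club guessing sequence} on $\theta$ assigns to every $\delta<\theta$ of cofinality $\omega$ a cofinal set $C_\delta\subseteq\delta$ of order type $\omega$, in such a way that every club in $\theta$ has some $C_\delta$ as a subset.
We use the following result.

\begin{theorem}[Shelah~{\cite[Chapter~III]{Shelah}}]\label{ClubGuessing}
Every regular cardinal $\theta\ge\aleph_2$ carries a club guessing sequence.
\end{theorem}

\begin{lemma}\label{SmallLarge}
\begin{enumerate}[(i)]
\item If $\theta$ carries a club guessing sequence, then $\Inc(\theta)$ has a large subset of cardinality at most~$\theta$.
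\item The set $\Inc(\omega_1)$ has a large subset of cardinality at most~$\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A$ consist of the increasing enumerations of the sets~$C_\delta$.
Given $g$, choose $\delta$ such that all elements of $C_\delta$ are closed under $g$, and let $a$ enumerate~$C_\delta$.
For every $n$, the entries of $a\restriction n$ lie below $a(n)$, so $g(a\restriction n)<a(n)$.
Thus $a$ escapes~$g$.

(ii) Let $D\subseteq\omega^\omega$ be a set of size $\dd$ that bounds every function pointwise.
We may assume that $d(j)>j$ for all $d\in D$ and $j<\omega$.
For every non-zero limit $\delta<\omega_1$, fix a strictly increasing cofinal sequence $c_\delta\colon\omega\to\delta$.
Let $A$ consist of the sequences
\[
a_{\delta,d}\colon n\mapsto c_\delta\bigl(d^{\,n+1}(0)\bigr),
\]
for all such $\delta$ and all $d\in D$, where $d^{\,n}$ is the $n$th iterate of~$d$.
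These sequences are strictly increasing, and $|A|\le\aleph_1\cdot\dd=\dd$.

Given $g$, choose $\delta$ closed under~$g$.
For every $j<\omega$, there are only finitely many strictly increasing sequences $t$ with entries in $\{c_\delta(0),\dots,c_\delta(j)\}$, the empty sequence included.
So we can choose $h(j)<\omega$ such that $c_\delta(h(j))>g(t)$ for all these~$t$.
Pick $d\in D$ with $d\ge h$, and put $a:=a_{\delta,d}$.
For $n<\omega$ and $j:=d^{\,n}(0)$, the entries of $a\restriction n$ lie in $\{c_\delta(0),\dots,c_\delta(j)\}$.
Hence
\[
a(n)=c_\delta(d(j))\ge c_\delta(h(j))>g(a\restriction n),
\]
and $a$ escapes~$g$.
\end{proof}

\section{The graphs \texorpdfstring{$\BG(R,A)$}{G(R,A)}}\label{sec_graph}

Fix a function $f\colon\omega\to\omega$, and for $n<\omega$ put
\[
s_n:=1+\max\{f(k):k\le2^{n+2}\}.
\]
Divide $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_n|=m(s_n)$.
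The \emph{$n$th block} of a sequence $a\in\Inc(\theta)$ is its restriction to $I_n$, which we regard as an $m(s_n)$-tuple and denote by~$a^{(n)}$.
For distinct $x,y\in2^\omega$, let $\Delta(x,y)$ be the least $n$ with $x(n)\ne y(n)$.

\begin{definition}
Let $\theta$ be an uncountable regular cardinal, $R\subseteq2^\omega$ and $A\subseteq\Inc(\theta)$.
The graph $\BG(R,A)$ has vertex set $R\times A$.
Two vertices $(x,a)$ and $(y,b)$ are adjacent if $x\ne y$ and, for every $j\le\Delta(x,y)$, the blocks $a^{(j)}$ and $b^{(j)}$ are adjacent in $S_{s_j}(\theta)$.
We call $\Delta(x,y)$ the \emph{level} of this edge.
\end{definition}

So the closer two reals are, the more conditions an edge between them has to meet.
This makes the graph $f$-slow.
But every pair of reals imposes only finitely many conditions, and this makes its chromatic number large.

\begin{lemma}\label{Slow}
The graph $\BG(R,A)$ is $f$-slow.
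\end{lemma}

\begin{proof}
Let $k\ge3$, and let $H$ be a subgraph with fewer than $f(k)$ vertices.
Choose $n\ge0$ with $2^{n+1}<k\le2^{n+2}$; then $|H|\le s_n$.
Let $H_0$ and $H_1$ be the spanning subgraphs of $H$ formed by its edges of level less than $n$ and of level at least $n$, respectively.

The map $(x,a)\mapsto x\restriction n$ is a proper colouring of $H_0$ with at most $2^n$ colours.
The map $(x,a)\mapsto a^{(n)}$ is a homomorphism from $H_1$ to $S_{s_n}(\theta)$, so $H_1$ is bipartite by Lemma~\ref{OddGirth}.
Taking the product of the two colourings, we obtain $\chi(H)\le2^{n+1}<k$.
\end{proof}

\begin{lemma}\label{Chromatic}
If $A$ is large and $|R|\le\theta$, then $\chi(\BG(R,A))=|R|$.
\end{lemma}

\begin{proof}
The projection to $R$ is a proper colouring, so the chromatic number is at most~$|R|$.

Now let $c$ be a colouring of $R\times A$ with fewer than $|R|$ colours.
For every $x\in R$, Lemma~\ref{LargeBasics}(i) provides a colour $i_x$ such that
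\[
A_x:=\{a\in A:c(x,a)=i_x\}
\]
is large.
As there are fewer than $|R|$ colours, we have $i_x=i_y$ for two distinct $x,y\in R$.
Put $n:=\Delta(x,y)$.

For $j\le n$, let $w_j$ be the sequence of zeros and ones that records the pattern~\eqref{Pattern} for $s=s_j$, with zeros for the entries of $a$ and ones for the entries of~$b$.
It contains exactly $|I_j|$ zeros and $|I_j|$ ones.
Applying Lemma~\ref{Interleaving} to $A_x$, $A_y$ and the concatenation $w_0w_1\cdots w_n$, we find $a\in A_x$ and $b\in A_y$ with $a^{(j)}\to_{s_j}b^{(j)}$ for all $j\le n$.
Then $(x,a)$ and $(y,b)$ are adjacent and have the same colour.
So $c$ is not proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
(i) Suppose first that $\kappa$ is regular.
By Theorem~\ref{ClubGuessing} and Lemma~\ref{SmallLarge}(i), there is a large set $A\subseteq\Inc(\kappa)$ with $|A|\le\kappa$.
Choose $R\subseteq2^\omega$ with $|R|=\kappa$.
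Then $\BG(R,A)$ has $\kappa$ vertices, and by Lemmas~\ref{Slow} and~\ref{Chromatic} it is $f$-slow and has chromatic number~$\kappa$.

If $\kappa$ is singular, take the disjoint union of the graphs just obtained for all regular cardinals $\lambda$ with $\aleph_2\le\lambda<\kappa$.
Its order and its chromatic number are both~$\kappa$.
It is $f$-slow, because the chromatic number of a finite subgraph is attained by one of its components.

(ii) Choose $R\subseteq2^\omega$ with $|R|=\aleph_1$.
By Lemma~\ref{SmallLarge} and Theorem~\ref{ClubGuessing}, there are a large subset of $\Inc(\omega_1)$ of cardinality at most $\dd$ and a large subset of $\Inc(\omega_2)$ of cardinality at most~$\aleph_2$.
Let $A$ be the smaller of the two.
Then $\BG(R,A)$ has at most $\min\{\dd,\aleph_2\}$ vertices, and by Lemmas~\ref{Slow} and~\ref{Chromatic} it is $f$-slow and has chromatic number~$\aleph_1$.

The last assertion follows from~(i) if $2^{\aleph_0}\ge\aleph_2$.
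Otherwise $\dd=2^{\aleph_0}=\aleph_1$, and it follows from~(ii).
\end{proof}

If $\omega_1$ carries a club guessing sequence, then Lemma~\ref{SmallLarge}(i) lets us take $|A|\le\aleph_1$ in the proof of~(ii).
So this hypothesis, too, gives a positive answer to Problem~\ref{ProbSize}.

\section{Beyond the continuum}\label{sec_forcing}

In an extension by a small forcing, a graph of large chromatic number has an infinitely chromatic subgraph in the ground model, whose growth rate can then be compared with the generic real.
This is the idea that we take from Komj\'ath and Shelah~\cite{KS}.

\begin{lemma}\label{Ground}
Let $\PP\in V$ be an infinite forcing notion, and let $K$ be $\PP$-generic over~$V$.
Suppose that, in $V[K]$, a graph $G$ satisfies $\chi(G)>2^{|\PP|}$.
Then there is a function $h\in\omega^\omega\cap V$ such that $f_G(k)\le h(k)$ for all~$k$.
\end{lemma}

\begin{proof}
We may assume that the vertex set of $G$ is an ordinal~$\lambda$.
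Let $\dot E$ be a name for its edge set.
For $p\in\PP$, let $G_p$ be the graph on $\lambda$ whose edges are the pairs $e$ with $p\Vdash\check e\in\dot E$.
Every $G_p$ belongs to $V$, and $G=\bigcup_{p\in K}G_p$.

Work in $V[K]$.
If every $G_p$ with $p\in K$ had finite chromatic number, then the product of their colourings would be a proper colouring of $G$ with at most $\aleph_0^{|\PP|}=2^{|\PP|}$ colours.
So $\chi(G_p)$ is infinite for some $p\in K$.
By the de Bruijn--Erd\H{o}s theorem, $h:=f_{G_p}$ is defined on all of~$\omega$.
The finite subgraphs of $G_p$ and their chromatic numbers are the same in $V$ and in $V[K]$, so $h\in V$.
Finally, $f_G\le h$ since $G_p\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ForcingThm}]
(i) Cohen forcing $\omega^{<\omega}$ is countable, so Lemma~\ref{Ground} gives a function $h\in V$ with $f_G\le h$.
For every $n$, the conditions $p$ with $p(k)>h(k)$ for some $k\ge n$ form a dense set in~$V$.
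Hence $f(k)>h(k)\ge f_G(k)$ for infinitely many~$k$.

(ii) In $V[f]$, the Hechler forcing of $V$ has cardinality at most~$2^{\aleph_0}$.
So Lemma~\ref{Ground} again gives a function $h\in V$ with $f_G\le h$.
A Hechler real eventually exceeds every function from the ground model, and in particular~$h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Independence}]
(i) If CH fails, then the statement holds by Theorem~\ref{MainThm}(i).
Adding a Cohen real to a model of CH preserves CH, so in the extension the statement fails by Theorem~\ref{ForcingThm}(i).

(ii) If $2^{\aleph_0}\ge\aleph_3$, then the statement fails by Theorem~\ref{MainThm}(i).
Over a model of the generalised continuum hypothesis, Hechler forcing is a ccc forcing of cardinality $\aleph_1$, so the extension satisfies $2^{2^{\aleph_0}}=\aleph_2$.
There the statement holds by Theorem~\ref{ForcingThm}(ii).
\end{proof}

\section{An open problem}\label{sec_open}

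Our construction cannot pass the continuum in any model, since a union of countably many finitely chromatic graphs has chromatic number at most~$2^{\aleph_0}$.
Theorem~\ref{ForcingThm} shows that in some models no construction can.
We have not been able to decide whether this is so in all models.

\begin{problem}
Does ZFC prove that there is a function $f$ such that every $f$-slow graph has chromatic number at most~$2^{\aleph_0}$?
\end{problem}

By Theorem~\ref{MainThm}, a positive answer would make statement~(i) of Corollary~\ref{Independence} equivalent to the failure of~CH.

\end{document}
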